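# The Loss of Similarity and of Chaos in High-Order Hyperbolic Sine Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have suggested that high-order members of a chaotic family inherit all the dynamic behavior of the low-order ones, with a similarity that weakens as the order grows. We determine the high-order limit rigorously for the hyperbolic sine family, on which this suggestion was chiefly based. For every sufficiently large order $n$, the system has an exponentially stable limit cycle of period $(2+o(1))n$. Its basin contains every large box of initial states except for a thin slab, so most of these states give no chaos at all. The rescaled phase portrait of the cycle tends to the boundary of a square, which gives an exact formula for its Pearson correlation with any other portrait. Moreover, no bounded motion of a fixed order, other than decay to the origin, reappears at large order in the original coordinates.

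## I. Introduction

Chaotic models are often built in families. A small system is enlarged by further state variables, in the hope that its irregular motion will survive. The hyperbolic sine family [1] is a construction of this kind, proposed as a source of chaos of any order.

Liu, Zhang, Lian, Ma, Chang and Huang [2] compared computed phase space plots (PSPs) within the Chua, Lorenz and hyperbolic sine families. They concluded that higher orders inherit all the behavior of lower ones, and that similarity falls as the order rises. For the hyperbolic sine family, their Pearson scores against order 3 fall from 0.90–0.97 at order 4 to 0.52–0.68 at order 10. They left a proof as an open problem. Later work measures the similarity of two given systems through optimal matchings of their orbits [3,4], and smooth non-equivalence has been studied for the Lorenz and Chen systems [5]. We know of no earlier theorem on the hyperbolic sine family at large order.

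We prove the following for all large orders.

- **Chaos is lost for most initial states.** They converge to one limit cycle, whose nontrivial Floquet multipliers tend to zero as the order grows.
- **Similarity falls to zero.** The limiting PSP is explicit, and its Pearson score vanishes as the image is refined.
- **Inheritance fails.** Every orbit that does not tend to the origin has amplitude at least a constant times $\log n$.

Several ingredients are classical: a chain of lags acts as a distributed delay [6], an exponential restoring force gives a Toda oscillator [7], and the last result uses a small-gain argument [8]. The cycle is modeled on the period-two solution of $G'(x)=-\int_0^1\operatorname{sgn}G(x-s)\,ds$. Nakata studied period-two solutions of such equations with smooth feedback [9]. This limit equation only motivates the proof. The main difficulty is that each switch excites a violent ringing, whose effect on stability must be controlled uniformly in $n$.

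Section II fixes the similarity measure. Section III states and proves the results. Section IV gives conclusions and open questions.

## II. Similarity calculation method

Divide the bounding rectangle of a PSP into $M\times M$ equal pixels. Give a pixel the value 1 if the plot meets it, and 0 otherwise. We compare two such images by the Pearson correlation coefficient (PPMCC) of their pixel values.

Let $p_1,p\in(0,1)$ be the fractions of lit pixels in the two images. Let $\hat p$ be the fraction of the first image's lit pixels that are also lit in the second. The covariance is $p_1(\hat p-p)$, so

$$\mathrm{PPMCC}=\sqrt{\frac{p_1}{1-p_1}}\;\frac{\hat p-p}{\sqrt{p(1-p)}}.\tag{1}$$

## III. The dynamic behavior of high-order systems

### A. Chua family case

The higher-order Chua systems in [2] append stable linear filters, which do not feed back into the first three equations. Projection onto those three variables therefore maps solutions exactly onto solutions. This standard drive–response structure explains the scores equal to 1 in [2]. In the next family the added variables do feed back.

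### B. Hyperbolic sine family case

For $n\ge4$ the system is

$$\begin{aligned}
x_j'&=x_{j+1}-x_j\quad(1\le j\le n-3),\qquad x_{n-2}'=x_{n-1},\qquad x_{n-1}'=x_n,\\
x_n'&=-x_n-\rho\sinh(\psi x_{n-1})-n(x_2+\dots+x_{n-2})-\frac{x_1}{2n}.
\end{aligned}\tag{2}$$

We allow any fixed $\rho,\psi>0$. This includes the values $\rho=1.2\times10^{-6}$ and $\psi=1/0.026$ of [2]. Let $Q_\Lambda$ be the box on which the nonlinear term and the other variables are bounded by $\Lambda$:

$$Q_\Lambda=\{x:\ |x_j|\le\Lambda\ (j\ne n-1),\ \ |\rho\sinh(\psi x_{n-1})|\le\Lambda\}.$$

**Theorem 1.** There are $n_0$ and $C_0$ such that, for every $n\ge n_0$, system (2) has an exponentially stable periodic orbit $\Gamma_n=-\Gamma_n$ with the following properties.

1. Its minimal period is $(2+o(1))n$. The largest modulus of its nontrivial Floquet multipliers tends to $0$ as $n\to\infty$.
2. The curve $\left(\frac{2\psi x_{n-2}}{3n\log n},\frac{\psi x_{n-1}}{3\log n}\right)$, $x\in\Gamma_n$, tends to the boundary of $[-1,1]^2$ in the Hausdorff metric.
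3. For every $\Lambda\ge n$, it attracts every point of $Q_\Lambda$ with $|x_{n-2}|\ge C_0(n+\log\Lambda)\log\Lambda$.

Thus the fraction of $Q_\Lambda$ outside the basin is at most $C_0(n+\log\Lambda)(\log\Lambda)/\Lambda$. For example, it is $O(\log n/n)$ when $\Lambda=n^2$.

**Corollary.** Fix $M\ge3$. For all large $n$, the image of $\Gamma_n$ in the $x_{n-2}$–$x_{n-1}$ plane consists exactly of the $4M-4$ border pixels. Its score against any nonconstant image is

$$\mathrm{PPMCC}=\frac{2\sqrt{M-1}}{M-2}\,\frac{\hat p-p}{\sqrt{p(1-p)}}.$$

Also fix $n\ge n_0$ and let $M\to\infty$. Every PSP of $\Gamma_n$ then has score $O(M^{(1-d)/2})$ against any portrait that lights between $cM^d$ and $(1-c)M^2$ pixels, where $c>0$ and $d>1$.

The second theorem covers all initial states.

**Theorem 2.** For all large $n$, every solution of (2) either tends to the origin or satisfies

$$\limsup_{t\to\infty}|x_{n-1}(t)|\ge\frac{2}{3\psi}\log n.$$

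The first alternative occurs only on a set of Lebesgue measure zero.

#### 1. Normalization and the lag chain

Put $m=n-3$, $b=\rho\psi$, $\delta=1/(2n^2)$ and $f(v)=b\sinh v$. Let $z_k=\psi x_{n-2-k}$ for $0\le k\le m$, and let $y=z_0$, $v=\psi x_{n-1}$, $w=\psi x_n$. Then (2) becomes

$$\begin{gathered}
y'=v,\qquad z_k'=z_{k-1}-z_k\ \ (k\ge1),\qquad v''+v'+f(v)=g,\\
g=-n(z_0+\dots+z_{m-1}+\delta z_m).
\end{gathered}$$

The energy $H=w^2/2+b\cosh v$ obeys $H'\le g^2/4$, and $\max|z_k|$ grows at rate at most $|v|\le C\sqrt H$. Hence solutions exist for all positive time.

Write $d_k=z_k'$, $\bar z=(1-\delta)z_{m-1}+\delta z_m$ and $r=\bar z'$. Then

$$g'=-n(d_0+\dots+d_{m-1}+\delta d_m)=-n(v+y-\bar z),\qquad g''=-n(w+v-r).\tag{3}$$

Let $N_t$ be a Poisson process of rate 1, and put $(S_th)_k=\mathbb E\,h_{(k-N_t)_+}$. The semigroup $S_t$ solves the chain with $y$ frozen, and it does not increase the maximum norm. Variation of constants gives

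$$z_k(t)=(S_{t-t_0}z(t_0))_k+\int_{t_0}^t\mathbb P(N_{t-s}\ge k)\,v(s)\,ds.\tag{4}$$

The slopes obey $d_k'=d_{k-1}-d_k$ with $d_0=v$. So $d_k(t)$ is an average of past values of $v$ and of the initial slopes. The past is sampled at the $k$th arrival time, which has mean and variance $k$. The initial slopes have total weight $\mathbb P(N_{t-t_0}<k)$.

We use the scales

$$a=3\log n,\qquad\beta=n^2a,\qquad\tau=\beta^{-1/3},\qquad g_0=4\tau^{-2},$$

and a small number $\eta>0$. The constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on $\rho,\psi$. The symbol $o(1)$ refers to $n\to\infty$ with $\eta$ fixed, uniformly over the orbits considered.

If all $|d_k|\le2a$ at some time and $|v|\le2a$ afterwards, then afterwards

$$|d_k|\le2a,\qquad|g'|\le2\beta,\qquad|g'(t)-g'(s)|\le4na(1+|t-s|).\tag{5}$$

Below, a *working bound* is assumed on a maximal interval and then strictly improved, so it persists by continuity. In Lemma 1 and Proposition 1, $|v|\le2a$ is always a working bound.

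#### 2. The oscillator

For $g>0$ define

$$\Omega=\sqrt g,\qquad u=g'/g,\qquad\kappa=1-n/g,\qquad q=v-\log(2g/b),$$
$$V(q)=e^q-1-q,\qquad Y=\sqrt{q'^2+2gV(q)},\qquad R=Y/\Omega.$$

Here $q'=w-u$. Substitution, using (3), gives

$$\begin{gathered}
q''+\kappa q'+g(e^q-1)=\Phi=\Phi_1+\Phi_2,\\
\Phi_1=u^2-\kappa u+\frac ng(v-r),\qquad\Phi_2=\frac{b^2e^{-q}}{4g}.
\end{gathered}$$

*Small amplitude.* Suppose $g\ge g_0$ and $R\le1$. Then $|q|\le CR$, so $\hat Y=(Y^2+qq')^{1/2}$ equals $Y(1+o(1))$. Direct differentiation gives

$$(\hat Y^2)'=(1-2\kappa)q'^2-gq(e^q-1)+2ugV-\kappa qq'+\Phi(2q'+q).$$

Since $q(e^q-1)\ge V(q)$, we obtain

$$\hat Y'\le\left(u_+-\tfrac15\right)\hat Y+(1+o(1))|\Phi|,\qquad|\Phi|\le u^2+|u|+\frac{Cn(1+|v|+|r|)}{g}.\tag{6}$$

*Arbitrary amplitude.* Put $X=\operatorname{sgn}(q)\sqrt{2V(q)}$ and $W(X)=dX/dq=(e^q-1)/X$. The function $W$ is smooth and positive. It satisfies $W\asymp1+X$ for $X\ge0$, and $W\asymp(1+|X|)^{-1}$ for $X\le0$. Moreover,

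$$XW_X/W=e^q/W^2-1=O(\min(|X|,1)).\tag{7}$$

Write $X=R\cos\theta$ and $q'/\Omega=-R\sin\theta$. With $\mu=\kappa+u/2$ and $\varphi=\Phi/Y$,

$$(\log R)'=-\mu\sin^2\theta-\varphi\sin\theta,\qquad\theta'=\Omega W-\mu\sin\theta\cos\theta-\varphi\cos\theta.\tag{8}$$

**Lemma 1 (landing).** Suppose that at time $t_3$ we have $g=n^3$, $g'=-\beta(1+O(\eta))$, $Y=o(1)$ and all $|d_k|\le2a$. Then $g$ decreases to $g_0$ at a time $T$ with $T-t_3\asymp n/a$. On $[t_3,T]$ we have $0<v\le a+C$, $R\le1/7$ and $\omega:=|u|\asymp(T-t+\tau)^{-1}$. Also

$$Y\le(1+C\eta)\omega+C\omega^{1/2}+o(1),\qquad w\le C\eta\omega+C\omega^{1/2}+o(1).\tag{9}$$

At time $T$, $|q|\le1$ and $|w|\le1/\tau$.

*Proof.* Take $R\le1$ as a working bound. By (5), $g'$ stays equal to $-\beta(1+O(\eta))$ for a time $2n/a$. This gives the claims on $T$ and $\omega$.

In (6) we have $u_+=0$ and $|\Phi|\le\omega^2+C\omega$. Integration with respect to $g$ gives $\int_{t_3}^t\omega^2ds\le(1+C\eta)\omega(t)$. For $s<t$,

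$$\omega(s)\le\frac{C}{t-s+1/\omega(t)}\le C\omega(t)^{1/2}(t-s)^{-1/2}.$$

Integrating (6) gives the bound on $Y$. The bound on $w$ follows from $w\le Y-\omega$.

Finally, $\omega/\Omega\le(1+C\eta)/8$ and $\omega(T)\le(1+C\eta)/(4\tau)$. These give $R\le1/7$ and the remaining claims. ∎

#### 3. One half period

Let $c_k=\eta$ for $k\le n/2$, and $c_k=1$ otherwise. Let $\mathcal B_\eta$ be the set of states with $g=-g_0$ and

$$\begin{gathered}
|z_k-a(k-n/2)|\le\eta c_k\,an,\qquad|d_k|\le2a,\\
|v+\log(2g_0/b)|\le1,\qquad|w|\le1/\tau.
\end{gathered}$$

This set is compact and convex. It is nonempty, since adding a constant $O(a)$ to the profile $a(k-n/2)$ achieves $g=-g_0$.

**Proposition 1.** Let $\eta$ be small and $n$ large. An orbit starting in $\mathcal B_\eta$ first reaches $\{g=g_0,\ g'<0\}$ after a time $n(1+O(\eta^2))$, at a point of $-\mathcal B_\eta$.

*Proof.* By (3), the initial value of $g'$ is $\nu\beta$ with $\nu=1+O(\eta)$. Label the initial time $t_0=-g_0/(\nu\beta)$. By (5), $g'=\nu\beta(1+o(1))$ for $t\le a^2$, and $g=\nu\beta t(1+o(1))$ for $\tau\le t\le a^2$.

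**Step 1: the jump, up to $t_1=\tau a^{1/2}$.** Put $s=t/\tau$, $G=\tau^2g$ and $\ell=\log(2/(b\tau^2))=(\frac43+o(1))\log n$. With dots for $d/ds$,

$$\ddot v+\tau\dot v+e^{v-\ell}-e^{-v-\ell}=G.\tag{10}$$

The energy $\dot v^2/2+e^{v-\ell}+e^{-v-\ell}$ is initially bounded, and its derivative is at most $|G\dot v|$. So $v=-\ell+O(1)$ and $\dot v=O(1)$ up to $s=1$.

While $v\le0$, integrating (10) gives $v\ge-\ell+cs^3-C$. Hence $\int e^{-v-\ell}ds=O(1)$. Integrating again with this bound,

$$\dot v=(\nu/2+o(1))s^2+O(1),\qquad v=-\ell+(\nu/6+o(1))s^3+O(s).$$

Thus $v=0$ at a time $s_*$ with $\nu s_*^3=(6+o(1))\ell$.

Now $q=v-\ell-\log G$. Define

$$\mathcal H=\frac{\dot v^2}{2G}+V(q)+\frac{e^{-v-\ell}}G.$$

Then $\mathcal H(s_*)=(\frac34+1+o(1))\ell$, and (10) gives $\frac d{ds}(G\mathcal H)=-\tau\dot v^2-\dot Gq$.

Since $q+\mathcal H\ge-1$, it follows that $\dot{\mathcal H}\le\dot G/G$. So $\mathcal H\le(\frac74+o(1))\ell$ on $[s_*,a^{1/2}]$. Consequently $q\le C\log a$, and $e^{-v-\ell}\le e^{1+\mathcal H-2\ell}\le n^{-c}$ there.

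The same identity shows that $G\mathcal H$ loses at most $Ca^{1/2}\log a$ from its value $\asymp a^{4/3}$ at $s_*$. At $t_1$ we have $R=\sqrt{2\mathcal H}+o(1)$, so

$$R(t_1)\ge1,\qquad R(t_1)^2/2\le\left(\tfrac73+o(1)\right)\log n.$$

Throughout this step $|v|\le(1+o(1))\ell$. Integrating (10) once more, with $\dot v^2\le Ca^{3/2}$, also gives

$$\int\tau^2f'(v)\,ds=\int\left(\tau^2f(v)+2e^{-v-\ell}\right)ds=O(a).\tag{11}$$

**Step 2: the ringing.** Let $t_2$ be the first time after $t_1$ at which $Y=1$, or $a^2$ if there is none earlier. On $[t_1,t_2]$,

$$\begin{gathered}
u=\frac{1+o(1)}t,\qquad\frac ng=O\!\left(\frac u{na}\right),\qquad\mu=1+\frac{1+o(1)}{2t},\\
t\Omega\ge ca^{3/4}(t/t_1)^{3/2},\qquad g^{3/2}\ge cn^{8/3}t.
\end{gathered}$$

Take $R^2/2\le2.4\log n$ and $|\varphi|\le\mu$ as working bounds. They give $|v|\le a$. We have $e^{-q}\le e^{1+R^2/2}$ and $Y\ge1$. Treating $R\ge1$ and $R\le1$ separately, we obtain

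$$\Phi_1=O(\mu/t),\qquad\Phi_2/Y\le n^{-1/4}\mu.\tag{12}$$

By (8), $R'\le|\Phi|/\Omega$. The integral of this bound is $O(a^{-3/4}+n^{2.4}\tau^4)=o(1)$, which improves the first working bound.

Next, $(\log R)'\ge-2\mu$ gives $R\ge(t_1/t)^{1.1}e^{-2t}$. Therefore $tY\ge ca^{3/4}$ for $t\le a^{1/2}$, and in particular $t_2>a^{1/2}$. At later times $tY\ge t\ge a^{1/2}$. So (12) improves the second working bound:

$$|\varphi|\le Ca^{-1/2}\mu,\qquad\frac{\mu}{\Omega W}=O(a^{-1/4}),\qquad\theta'=\Omega W\left(1+O(a^{-1/4})\right).\tag{13}$$

One turn of $\theta$ takes time at most $C(1+R)/\Omega=o(1/\mu)$. During it, $R$, $\Omega$ and $\mu$ change by factors $1+o(1)$. The part $2\pi/3\le\theta\le5\pi/6$ takes time at least $c(1+R)/\Omega$. Thus $\int\mu\sin^2\theta\,dt\ge c\int\mu\,dt$ over each turn, and

$$R(t)\le Ca^{1/2}\exp\left(-c\int_{t_1}^t\mu\right).$$

Since $\mu\ge1$ and $\Omega\le n^2$, we conclude that $Y(t_2)=1$ and

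$$t_2\le Ca,\qquad\int_{t_1}^{t_2}\mu\,dt=O(a),\qquad\int_{t_1}^{t_2}\mu\min(R,1)\,dt=O(\log a).\tag{14}$$

**Step 3: the drift.** By (5), $g'\ge\beta/2$ for $t\le n/10$, so $g(n/10)>n^3$. Let $t_3$ be the first later time at which $g=n^3$, or $2n$ if there is none earlier. On $[t_2,t_3]$ we have $c\min(\beta t,n^3)\le g\le C\beta n$ and $u=o(1)$. With working bound $R\le1$, (6) gives

$$Y\le2e^{-(t-t_2)/6}+o(1),\qquad-C-\log_+(n/t)\le v-a\le C+\log a.\tag{15}$$

In particular $\int_{t_0}^{t_3}|v-a|\,dt=o(an)$.

Write $z_k(t_0)=a(k-n/2)+E_k$. In (4), use the $O(\sqrt n)$ standard deviations of $N_t$ and of the arrival times. This gives

$$z_k(t)=a\left(|t-k|-n/2\right)+(S_{t-t_0}E)_k+o(an).\tag{16}$$

By (3),

$$g'/\beta=1-2\min(t/n,1)+O(\eta).\tag{17}$$

Integration shows that $t_3=n(1+O(\eta))$. In particular $g(t_3)=n^3$.

At time $t_3$, we have $k-N_{t_3-t_0}\le n/2$ with probability $1-o(1)$, uniformly in $k$. So the term involving $E$ in (16) is $O(\eta^2an)$. Since $\sum z_k(t_3)=o(an^2)$, summing (16) gives

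$$n(t_3-n)+(n-t_3)_+^2=O(\eta^2n^2).$$

Hence $t_3=n(1+O(\eta^2))$.

By (16), the errors $z_k(t_3)-a(n/2-k)$ are all $O(\eta^2an)$. For $k\le(1-\eta)n$ they equal one common constant, up to $o(an)$. Their sum is $o(an^2)$, so that constant is $O(\eta^3an)$.

Lemma 1 now applies at $t_3$. During the landing each $z_k$ moves by only $O(n)$. For small $\eta$, the errors $O(\eta^3an)$ and $O(\eta^2an)$ lie within the tolerances $\eta^2an$ and $\eta an$. So the orbit lands in $-\mathcal B_\eta$. ∎

We record two consequences of (15), (17) and the averaging property of the slopes:

$$g\ge c\beta\min(t,T-t)\ \text{ on }[t_2,t_3],\qquad d_k(t_3)=a+o(a)\ \text{ for }k\le(1-\eta)n.\tag{18}$$

#### 4. Contraction

Define $\Pi:\mathcal B_\eta\to\mathcal B_\eta$ by $\Pi(x(t_0))=-x(T)$. By transversality, it extends smoothly to a neighborhood in the hyperplane $g=-g_0$. On tangent vectors to this hyperplane, use the norm

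$$\|\Delta\|=\max\left\{\max_k|\Delta z_k|/c_k,\ \ n^{1/2}\left(|\Delta v|+\tau|\Delta w|\right)\right\}.$$

**Proposition 2.** $\|D\Pi\|\le C\eta$ on $\mathcal B_\eta$.

*Proof.* Start with $\|\Delta\|\le1$ and follow the variational equation. We may add any multiple $\varsigma(t)$ of the vector field to $\Delta$. If finally $\Delta g(T)=0$, then $\Delta(T)=-D\Pi\,\Delta(t_0)$.

Put $\lambda=\varsigma'$. For every function $h$ of the state,

$$(\Delta h)'=\Delta(h')+\lambda h'.$$

A jump of $\varsigma$ changes $\Delta h$ by that jump times $h'$. Write $A=\max_k|\Delta z_k|$ and $\gamma=\Delta g/g$. On an interval $[s,t]$ without jumps, variation of constants gives

$$\max_k\left|\Delta z_k(t)-(S_{t-s}\Delta z(s))_k\right|\le\int_s^t\left(|\Delta v|+2a|\lambda|\right).\tag{19}$$

Derivatives of absolute values are understood as upper Dini derivatives.

**Step 1: $[t_0,t_1]$.** Take $\lambda=0$. In the time $s=t/\tau$, the variation $\Delta v$ solves the linearization of (10), and $|d\,\Delta G/ds|\le(|\Delta v|+2A)/(na)$. Therefore

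$$a^{1/4}|\Delta v|+\tau|\Delta w|+|\Delta G|+A/n$$

has logarithmic growth rate at most $C(a^{1/4}+a^{-1/4}\tau^2f'(v))$. By (11), it grows by a factor at most $e^{Ca^{3/4}}=n^{o(1)}$. It thus remains at most $n^{-1/2+o(1)}$.

Since $1\le R(t_1)\le Ca^{1/2}$, the same bound holds at $t_1$ for $\gamma$, $\Delta\theta$ and $\varrho:=\Delta R/R$. Make $\Delta\theta=0$ by a jump of size $-\Delta\theta/\theta'$. By (13), this changes $\gamma$, $\varrho$ and $\Delta z$ by at most $n^{-1/2+o(1)}$.

**Step 2: $[t_1,t_2]$.** Keep $\Delta\theta=0$ by choosing $\lambda=-\Delta(\theta')/\theta'$. Put

$$I=|\gamma|+|\varrho|+A/n,\qquad\zeta=\min(R,1)+a^{-1/4}.$$

We have $\Delta q=X\varrho/W=O(R(1+R)|\varrho|)$. Hence $\Delta v=O(aI)$ and $\Delta(g')/g'=O(I/a)$. It follows that

$$\begin{gathered}
\Delta u=-u\gamma+O(uI/a),\qquad\Delta\mu=O\big(\mu(|\gamma|+I/a)\big),\\
\Delta\Phi_1=O(\mu I/t),\qquad\Delta\Phi_2=O(aI\Phi_2).
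\end{gathered}$$

Also $\Delta Y=Y(\gamma/2+\varrho)$. Using (12) and $tY\ge a^{1/2}$, we get $\Delta\varphi=O(a^{-1/2}\mu I)$. Equations (7), (8) and (13) now give

$$\lambda=-\frac\gamma2+O(\zeta I),\qquad\gamma'=-\frac32u\gamma+O(\mu\zeta I),\qquad\varrho'=O\big(\mu(|\gamma|+\zeta I)\big).$$

In addition $A'\le CaI$. Since $u>0$, the quantity $J=|\gamma|+a^{-1/8}|\varrho|+A/n$ obeys

$$J'\le C\mu\left(a^{1/8}\zeta+a^{-1/8}\right)J.$$

By (14), $J$ grows by a factor at most $e^{Ca^{7/8}}=n^{o(1)}$. So $I\le n^{-1/2+o(1)}$ throughout. The integral in (19) over Steps 1 and 2 is $o(1)$.

**An estimate for $R\le1$.** Put $\xi=\Delta v-\gamma$, $\pi=\Delta w$ and $K=f'(v)\asymp g$. Then

$$\xi'=\pi+\lambda w-\gamma',\qquad\pi'=-\pi-K\xi+(g-K)\gamma+\lambda w'.$$

Let $Z^2=\pi^2+\xi\pi+K\xi^2$, so that $Z\asymp|\pi|+\Omega|\xi|$. Without the forcing terms, $(Z^2)'=-Z^2+K'\xi^2$, and $K'=f(v)w\le Kw_+$. Both $|g-K|$ and $|w'|$ are $O(\Omega(1+Y+|u|))$. Therefore

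$$Z'\le\left(w_+-\tfrac12\right)Z+C\Omega\Big(|\gamma'|+(1+Y+|u|)(|\gamma|+|\lambda|)\Big).\tag{20}$$

Write $\chi=Z/\Omega$. At $t_2$, where $Y=1$, Step 2 gives $\chi\le n^{-1/2+o(1)}$ and $|\Delta g|\le n^{3/2+o(1)}$.

**Step 3: $[t_2,t_3]$.** Take $\lambda=0$, with working bounds $|\Delta v|\le1$ and $A\le2$. By (3),

$$|\Delta g|\le n^{3/2+o(1)}+Cnt,\qquad|\gamma'|\le Cn/g+|\gamma|.$$

Using (18) and $T-t_3\asymp n/a$, we obtain $\sup|\gamma|=o(1)$ and

$$\int_{t_2}^{t_3}\left(|\gamma|+|\gamma'|\right)dt\le n^{-1/2+o(1)}+\frac{C\log a}a=o(1).$$

By (15) and (20),

$$\chi(t)\le Ce^{-(t-t_2)/3}\chi(t_2)+C\int_{t_2}^te^{-(t-s)/3}\left(|\gamma|+|\gamma'|\right)ds.$$

So the supremum and the integral of $\chi+|\Delta v|$ are both $o(1)$. With (19), this improves the working bounds and gives

$$\Delta z(t_3)=S_{t_3-t_0}\Delta z(t_0)+o(1).$$

All entries of this vector are at most $\eta+o(1)$ in modulus. Those with $k\le(1-\eta)n$ equal $\Delta y(t_0)+o(1)$.

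Now make $\Delta g=0$ by a jump of size $-\Delta g/g'=O(\eta/a)$. Afterwards $\chi=o(1)$ and $A\le C\eta$. By (18), the entries with $k\le(1-\eta)n$ still equal one common constant, up to $o(1)$. The constraint $\Delta g=0$ forces this constant to be $O(\eta^2)$. Thus

$$|\Delta z_k|\le C\eta c_k\quad\text{for all }k.\tag{21}$$

**Step 4: $[t_3,T]$.** Keep $\Delta g=0$ by choosing $\lambda=-\Delta(g')/g'$. Under the working bounds $|\Delta v|,A\le1$, we have $|\lambda|\le C/(na)$.

Put $t_*=T-t+\tau$. Then $\Omega\asymp(\beta t_*)^{1/2}$, and the forcing in (20) is at most

$$C\beta^{1/2}\left(t_*^{1/2}+t_*^{-1/2}\right)/(na).$$

By (9), and because $\omega^{1/2}$ is integrable near $t_*=0$,

$$\exp\int_s^t\left(w_+-\tfrac12\right)\le C(1+1/t_*)^{C\eta}e^{-(t-s)/3}.$$

Integrating (20) gives

$$\chi(t)\le C(1+1/t_*)^{1/2+C\eta}\left(o(1)\,e^{-(t-t_3)/4}+\frac1{na}\right).$$

For small $\eta$, the supremum and the integral of $\chi$ are $o(1)$, and $\chi(T)\le n^{-3/5}$. Also $\int2a|\lambda|\,dt=O(1/a)$. The working bounds therefore persist.

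Since $c_k$ is nondecreasing, $S_t$ preserves (21). By (19), it still holds at $T$ with a larger $C$. Finally, $|\Delta v|+\tau|\Delta w|\le Cn^{-3/5}$ at $T$. Hence $\|\Delta(T)\|\le C\eta$. ∎

#### 5. The basin of attraction

**Proposition 3.** There is $C_2$ such that the following holds for small $\eta$ and large $n$. Let $\Lambda\ge n$ and $L=\log\Lambda$. If initially all $|z_k|$, $|w|$ and $|f(v)|$ are at most $\Lambda$, and $y\le-C_2L(n+L)$, then the orbit enters $-\mathcal B_\eta$.

*Proof.* Put $t_\Lambda=C_1(n+L)$ with $C_1$ large, and take $C_2=1100C_1$.

**Step 1: alignment of the chain.** On $[0,t_\Lambda]$, the working bound $|v|\le\Lambda$ gives $|g|\le n^2\Lambda(1+t)$. Hence $H\le\Lambda^{10}$, and so $|v|\le11L$.

For $t\ge t_\Lambda/4$ we have $\mathbb P(N_t<m)\le e^{-t/8}\le\Lambda^{-2}$. By (4) and (3), on $[t_\Lambda/4,t_\Lambda]$,

$$\tfrac12n^2|y(0)|\le g\le2n^2|y(0)|,\qquad|d_k|\le12L,\qquad|u|\le1/n.$$

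**Step 2: decay of the ringing.** Let $v_g=f^{-1}(g)$, $h=v-v_g$ and $U=b\cosh v-b\cosh v_g-gh$. Convexity gives

$$U\ge bh^2/2,\qquad U\ge cg\min(|h|,h^2),\qquad h(f(v)-g)\ge U.$$

The function $\mathcal L=w^2/2+U+hw/2+h^2/4$ is comparable to $w^2+U$. Its derivative is

$$\mathcal L'=-\tfrac12w^2-\tfrac12h(f(v)-g)-hg'-\tfrac12v_g'(w+h).$$

Since $|v_g'|\le|u|$ and $g|h|\le C(U+\sqrt{gU})$, we get $\mathcal L'\le-c\mathcal L+Cg/n^2$.

Initially $\mathcal L(t_\Lambda/4)\le\Lambda^{11}$. So for large $C_1$ we have $R=O(1/n)$ on $[t_\Lambda/2,t_\Lambda]$. Then (6) gives $Y(t_\Lambda)=o(1)$. The averaging property gives $d_k(t_\Lambda)=\log g(t_\Lambda)+O(1)$ for all $k$.

**Step 3: the long descent.** Put $\Theta=\log(g+\beta n)$. We claim that, while $g\ge n^3$,

$$Y\le1,\qquad\log g-C_3\le d_k\le\Theta+C_3+4k/n,$$

for a large constant $C_3$.

Under these bounds, $-2n^2\Theta\le g'\le-n$. Hence $\Theta'\ge-2n^2\Theta e^{-\Theta}\ge-3/n$ and $u=o(1)$. Then (6) keeps $Y=o(1)$, which also gives the strict bounds for $d_0=v$.

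Let $k\ge1$. At the upper barrier $d_k'\le-4/n<\Theta'$, and at the lower barrier $d_k'\ge0>(\log g)'$. Neither barrier can be crossed, which proves the claim.

So $g$ reaches $n^3$ in finite time. At that moment every $d_k$ equals $a+O(\log a)$. Hence $g'=-\beta(1+o(1))$ and $z_k=y-ak+o(an)$. Since $\sum z_k=o(an^2)$, we obtain $z_k=a(n/2-k)+o(an)$. By Lemma 1 the orbit lands in $-\mathcal B_\eta$. ∎

#### 6. Proofs of Theorem 1 and the Corollary

Fix $\eta$ with $C\eta<1/2$. By Propositions 1 and 2, $\Pi$ is a contraction of the convex set $\mathcal B_\eta$. The system is odd, so the fixed point generates a symmetric periodic orbit $\Gamma_n$ of period $2T$. This period is minimal, because $g>g_0$ on just one interval per period.

The return map is $\Pi^2$, so the nontrivial multipliers have modulus at most $(C\eta)^2$. The sets $\mathcal B_\eta$ are nested. Every smaller $\eta$ therefore gives the same orbit once $n$ is large. Letting $\eta\to0$ proves part 1.

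For part 2, equation (16) gives $y=a(t-n/2)+O(\eta^2an)$ on a half period. We have $|v|\le a+o(a)$ throughout, and $v=a+o(a)$ on $[\eta n,t_3]$. Between $t_3$ and $T+\eta n$, $v$ passes continuously from $a+o(a)$ to $-a+o(a)$, while $y=an/2+O(\eta an)$. Symmetry and $\eta\to0$ give the square.

Part 3 follows from Proposition 3, applied with $(1+\psi)\Lambda$, together with symmetry. ∎

By part 2, for fixed $M$ and large $n$ the curve meets every border pixel and no other. Substituting $p_1=(4M-4)/M^2$ in (1) gives the first formula of the Corollary. For fixed $n$, each PSP of $\Gamma_n$ has finite length, so $p_1=O(1/M)$. Together with $cM^{d-2}\le p\le1-c$, formula (1) gives the second claim. ∎

#### 7. Proof of Theorem 2

Write the normalized system as $x'=\mathcal Ax-f(v)e_w$, where $e_w$ is the unit vector of the $w$ coordinate. The transfer function from $-f(v)$ to $v$ is $1/D(s)$, where

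$$D(s)=s^2+s+\frac{n\Sigma(s)}s,\qquad\Sigma(s)=\sum_{k<m}(1+s)^{-k}+\delta(1+s)^{-m}.$$

Summing the geometric series,

$$D(s)=\frac{(1+s)\left(s^3+n-n(1+s)^{-m}\right)}{s^2}+\frac{(1+s)^{-m}}{2ns}.$$

Let $s=i\omega$ and let $n$ be large. There are three ranges.

- If $|\omega|\ge1$, the first term has modulus at least $\sqrt{\omega^6+n^2}/(2|\omega|)\ge n^{2/3}/2$. The second has modulus at most 1.
- If $2/n^2\le|\omega|\le1$, the real part of $s^3+n-n(1+s)^{-m}$ is at least $n\omega^2/2$. The first term has modulus at least $n/2$, and the second at most $n/4$.
- If $0<|\omega|\le2/n^2$, then $\Sigma=m(1+o(1))$ and $|D|\ge n$.

Thus $|D(i\omega)|\ge n^{2/3}/3$. The characteristic polynomial of $\mathcal A$ is $s(1+s)^mD(s)$, which is also nonzero at $s=0$. So $\mathcal A$ has no imaginary eigenvalue.

Suppose that eventually $|v|\le\frac23\log n+1$. Then $|f(v)|\le Cn^{2/3}|v|/\log n$.

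The solution is bounded. Indeed, the slopes and $g'$ are bounded. Testing $v''+v'+f(v)=g$ against translates of a smooth bump shows that local averages of $g$ are bounded, and hence so is $g$. This bounds $z$ and $w$.

Let $h$ be a smooth cutoff, supported at large times and equal to 1 on an arbitrarily long interval. Choose it with $\|h'\|_2$ bounded independently of that length. Plancherel's theorem, applied to $hx$, gives

$$\|hv\|_2\le3n^{-2/3}\|hf(v)\|_2+C_n\|h'x\|_2\le\tfrac12\|hv\|_2+C_n\|h'x\|_2.$$

Hence $v$ and $f(v)$ lie in $L^2$. The resolvent of $\mathcal A$ is bounded on the imaginary axis, so $x\in L^2$ as well. Since $x'$ is bounded, $x\to0$. This proves the alternative.

The origin is hyperbolic, because $|D|>b$ on the imaginary axis. Near $\sigma=e^{i\pi/3}$, the functions $n^{-2/3}(D(n^{1/3}\sigma)+b)$ converge uniformly to $\sigma^2+1/\sigma$. By Hurwitz's theorem, the origin has an eigenvalue with positive real part. Its stable manifold therefore has measure zero. ∎

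## IV. Conclusion and future work

The decline of similarity observed in [2] ends in a change of behavior. At every sufficiently large order, the hyperbolic sine system sends most states of a large box to one stable relaxation cycle. Its plot tends to a rectangle, and its Pearson score against a fractal portrait vanishes under refinement. In the original coordinates, no orbit can keep following a nontrivial bounded portrait of a fixed lower order. Inheritance is therefore not a general law of chaotic families.

Three questions remain.

1. We have not computed $n_0$, and the proof requires it to be very large. The results do not contradict the simulations at orders up to 10.
2. Theorem 1 leaves out a slab whose thickness, for $\Lambda$ polynomial in $n$, is comparable to the amplitude of $\Gamma_n$. This slab contains the initial point $(0.1,\dots,0.1)$ used in [2]. Theorem 2 applies there, but other attractors, including chaotic ones, are not excluded.
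3. The Lorenz family is not treated here.
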